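# Higher level Sergeev duality and cyclotomic webs of type Q

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every nilpotent orbit and every $d$, whether the finite $W$-superalgebra of $\mathfrak q_N$ and the cyclotomic Sergeev superalgebra are mutual centralizers on the $d$th tensor power of the natural module. If the Jordan type has columns $q_1\ge\dots\ge q_\ell$ with $\ell\ge2$, this happens exactly when $d<(q_{\ell-1}+1)(q_{\ell-1}+2)/2$. In contrast with type $A$, the duality therefore fails in large degrees for every nonzero orbit. The same bound governs the queer analog of Vust's theorem. We also realize the path algebras of all cyclotomic quotients of the affine web category of type $Q$ as quotients of finite $W$-superalgebras.

## 1. Introduction

### 1.1. Higher level Schur duality

A theorem of Vust [KP] extends Schur duality to the centralizer of a matrix: its commutant on tensor space is generated by the permutations and by the matrix acting on single factors. Brundan and Kleshchev [BK2] deformed this result to a duality between finite $W$-algebras of type $A$ and degenerate cyclotomic Hecke algebras. Their duality holds for all nilpotent orbits and in all degrees. Song and W. Wang [SW1] used it to identify cyclotomic webs of type $A$ with homomorphisms of $W$-algebra modules. An analog for principal nilpotents of $\mathfrak{gl}_{m|n}$ is studied in [CSZ].

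### 1.2. Finite $W$-superalgebras and webs of type $Q$

The level one duality of type $Q$ is due to Sergeev [Se2]. The affine Sergeev superalgebra was introduced by Nazarov, and its cyclotomic quotients were studied in [BK1]. Zhao [Zh] constructed the finite $W$-superalgebras of $\mathfrak q_N$. Poletaeva and Serganova [PS] related those of rectangular Jordan type to the queer Yangian of [Na]. To our recollection, a higher Sergeev duality was considered in an early preprint version of [Zh]. It is not part of the final version.

Song and X. Wang [SW2] recently introduced the affine web category $\mathit{QWeb}^\bullet$ of type $Q$, whose thin strands give the affine Sergeev superalgebras. They asked how its cyclotomic quotients are related to finite $W$-superalgebras of type $Q$. In this paper we establish the underlying duality, find its exact range, and answer their question over $\mathbb C$.

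### 1.3. Main results

Let $\pi$ be a Young diagram with $N$ boxes and column heights $q_1\ge\dots\ge q_\ell$. It determines a nilpotent $\chi\in(\mathfrak q_N)_{\bar0}^*$, an even good grading of $\mathfrak g=\mathfrak q_N$, and a finite $W$-superalgebra $W\subset U(\mathfrak g)$. Let $V$ be the natural module. The action of $W$ on $V^{\otimes d}$ commutes with an action of the cyclotomic Sergeev superalgebra $H_d^{x^\ell}$, in which $x_1^\ell=0$.

**Theorem A** (Theorems 2.3, 3.3 and 4.7). *Suppose $\ell\ge2$.*

1. *The map $W\to\operatorname{End}_{H_d^{x^\ell}}(V^{\otimes d})$ is surjective for all $d$.*
2. *The map $H_d^{x^\ell}\to\operatorname{End}_W(V^{\otimes d})$ is injective if and only if $d<\binom{q_\ell+2}{2}$.*
3. *The map in (2) is surjective if and only if $d<\binom{q_{\ell-1}+2}{2}$.*

The case $\ell=1$ is Sergeev duality. By Theorem A, it is the only case in which the double centralizer property holds in all degrees. For the principal nilpotent, the property fails from $d=3$ on.

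The functional $\chi$ corresponds to an odd nilpotent $y\in\mathfrak g$, whose centralizer is $\mathfrak g_\chi$.

**Theorem B** (Theorems 3.3 and 4.7). *Suppose $\ell\ge2$. Then $\operatorname{End}_{\mathfrak g_\chi}(V^{\otimes d})$ is generated by the Sergeev superalgebra and $y\otimes1^{\otimes(d-1)}$ if and only if $d<\binom{q_{\ell-1}+2}{2}$.*

For a monic polynomial $f$ which is even or odd, let $\mathit{QWeb}_f$ be the corresponding cyclotomic quotient of $\mathit{QWeb}^\bullet$.

**Theorem C** (Theorems 5.1 and 5.2).

1. *Suppose $\ell\ge2$. Supersymmetric powers of $V$ define a functor from $\mathit{QWeb}_{x^\ell}$ to $W$-modules. On objects of total thickness $d$, it is faithful exactly when $d<\binom{q_\ell+2}2$, and full exactly when $d<\binom{q_{\ell-1}+2}2$.*
2. *Let $\pi$ have $n$ rows of length $\ell$. For every $f$ of degree $\ell$ and every $d$, the superalgebra $W$ surjects onto $\bigoplus_{\mu,\nu}\operatorname{Hom}_{\mathit{QWeb}_f}(\mu,\nu)$, summed over compositions of $d$ with $n$ parts.*

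The construction of the commuting actions and the comparison of leading terms follow [BK2]. The difficulty lies in Theorem A(3), where there is no Vust theorem to deform. Below the bound, we show that an endomorphism is determined by its restriction to the tensor power of the first column.

At the bound, we deform tensor space by the odd traces of the Levi subalgebra. Surjectivity would force every relation on tensor space to deform as well. We construct a relation, attached to a staircase partition, which does not.

### 1.4. The organization

Section 2 sets up the commuting actions and proves the first two parts of Theorem A. Section 3 proves surjectivity below the bound, and Section 4 disproves it from the bound on. Section 5 treats cyclotomic webs. The appendix contains three lemmas on polynomial $\mathfrak q_n$-modules and an identity with odd parameters.

## 2. Tensor space for finite $W$-superalgebras of type $Q$

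We work over $\mathbb C$. Modules are supermodules, and Hom-spaces include odd maps. For $a\in\operatorname{End}(V)$, let $a_j$ denote its action on the $j$th tensor factor, and put $\Delta(a)=\sum_ja_j$.

### 2.1. Sergeev superalgebras

The Sergeev superalgebra $\mathcal S=\mathcal S_d$ is the semidirect product of $\mathfrak S_d$ with the Clifford superalgebra on $c_1,\dots,c_d$, where $c_j^2=1$. The affine Sergeev superalgebra $H=H_d$ has additional commuting even generators $x_1,\dots,x_d$, with
$$c_jx_j=-x_jc_j,\qquad s_ix_i=x_{i+1}s_i+1+c_ic_{i+1}.$$
Moreover, $x_j$ commutes with $c_k$ for $k\ne j$ and with $s_i$ for $i\ne j-1,j$. It follows that $\omega=x_1\cdots x_d$ commutes with $\mathfrak S_d$ and anticommutes with every $c_j$.

For a monic even or odd polynomial $f$ of degree $\ell$, put $H^f=H/(f(x_1))$. It is free over $\mathcal S$ on the monomials in the $x_j$ with exponents less than $\ell$ [BK1].

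We use the following standard facts [Se1, Se2, CW].

- **(S1)** $\mathcal S_d=\bigoplus_\rho B_\rho$ is a sum of simple superalgebras indexed by the strict partitions of $d$. We have $\dim B_\rho=2^{2d-l(\rho)}g_\rho^2$, where $g_\rho$ counts standard shifted tableaux. Restriction to $\mathcal S_{d-1}$ removes a box from $\rho$.
- **(S2)** Let $Q=\mathbb C^{n|n}$. Then $E^\rho=B_\rho Q^{\otimes d}$ is nonzero exactly when $l(\rho)\le n$. In that case it is a simple $U(\mathfrak q_n)\otimes\mathcal S$-module of type $M$. As a $\mathfrak q_n$-module it is a sum of simple modules of highest weight $\rho$, and its endomorphism algebra is $B_\rho$.
- **(S3)** For each odd $k$, some central element of $U(\mathfrak q_n)$ acts on every highest weight vector of weight $\mu$ by $\sum_i\mu_i^k$.

The smallest strict partition with more than $n$ parts is $(n+1,n,\dots,1)$. Hence
$$Q^{\otimes d}\text{ contains every simple }\mathcal S\text{-module}\iff d<\tbinom{n+2}2.\tag{2.1}$$

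### 2.2. The finite $W$-superalgebra

Let $p_1\ge\dots\ge p_n$ be the row lengths of $\pi$, so that $p_1=\ell$ and $n=q_1$. Let $A$ be the superalgebra with odd generators $c,y$ and relations $c^2=1$, $cy=-yc$. Put
$$V=\bigoplus_{i=1}^nA/(y^{p_i}).$$
The $i$th summand is called *row $i$*, and its generator is denoted $v_i$. Grade $V$ by powers of $y$. The component $V_j$ of degree $j-1$ is called *column $j$*.

The supercommutant of $c$ in $\operatorname{End}(V)$ is $\mathfrak g=\mathfrak q_N$. It inherits a grading $\bigoplus_j\mathfrak g(j)$. Put
$$\mathfrak p=\mathfrak g(\ge0),\qquad\mathfrak m=\mathfrak g(<0),\qquad\chi(b)=-\tfrac12\operatorname{str}(ycb).$$
The stabilizer of $\chi$ is $\mathfrak g_\chi=\operatorname{End}_A(V)\subset\mathfrak p$, so the doubled grading is good for $\chi$. With $\mathfrak m_\chi=\{b-\chi(b)\mid b\in\mathfrak m\}$, define
$$W=\{w\in U(\mathfrak p)\mid w\,\mathfrak m_\chi\subset\mathfrak m_\chi U(\mathfrak g)\}.$$
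This is the superalgebra of [Zh], up to the antipode. We need two results from that paper.

- **PBW theorem.** Give $\mathfrak g(j)$ Kazhdan degree $j+1$. Restriction of symbols identifies the associated graded algebra of $W$ with the functions on the Slodowy slice through $\chi$. The linear coordinates of this slice are given by $\mathfrak g_\chi$.
- **Skryabin equivalence.** Taking $\mathfrak m_\chi$-invariants is an equivalence from right $U(\mathfrak g)$-modules with locally nilpotent $\mathfrak m_\chi$-action to right $W$-modules.

**Lemma 2.1.** *We have $\mathfrak g_\chi(0)\subset W$. For $b\in\mathfrak g_\chi(j)$ with $j>0$, some element of $W$ equals $b$ plus terms of degree less than $j$ in the grading of $U(\mathfrak p)$ induced from $\mathfrak g$.*

*Proof.* The first claim holds because $\mathfrak g_\chi(0)$ normalizes $\mathfrak m_\chi$. For the second, choose $w\in W$ of Kazhdan degree $j+1$ whose symbol restricts to $b$. Then $w$ equals some $b'\in\mathfrak g(j)$ plus terms of degree less than $j$, and $b'$ agrees with $b$ on the slice.

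Let $a\in\mathfrak g(-j-1)$. Modulo $\mathfrak m_\chi U(\mathfrak g)+U(\mathfrak g)\mathfrak p$, a monomial $b_1\cdots b_t$ of $w$ satisfies
$$b_1\cdots b_ta\equiv\chi([b_1,\dots[b_t,a]\dots]).$$
This is zero if the monomial has degree less than $j$. Since $wa\equiv0$, we get $\chi([b',a])=0$. Hence $b'\in\mathfrak g_\chi$, and so $b'=b$. ∎

Restriction to $V_1$ embeds $\mathfrak g_\chi(0)$ in $\mathfrak q(V_1)=\mathfrak q_n$. The image contains the Borel subalgebra $\mathfrak b$ of maps sending each row $i$ into the rows $\ge i$. We regard $\mathfrak b$ as lowering weights. Its Cartan subalgebra $\mathfrak h$ is spanned by the projections $h_i$ onto the rows and by odd elements $\bar h_i$ with $\bar h_i^2=h_i$. The weight of a tensor thus records how many of its factors lie in each row.

### 2.3. The commuting actions

Put $T=V^{\otimes d}$ and $T_0=V_1^{\otimes d}$. The superalgebra $R=A^{\otimes d}\rtimes\mathfrak S_d$ acts on $T$ and commutes with $\mathfrak g_\chi$. It is the associated graded algebra of $H$, with $x_j$ corresponding to $y_jc_j$.

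We shall need odd parameters. Let $\Lambda$ be a finite dimensional Grassmann algebra, and let each of $\xi_1,\dots,\xi_\ell$ be a generator of $\Lambda$ or zero. Let $\Xi$ act on $\Lambda\otimes V_j$ as $\xi_j$. Letting $y\in A$ act as $y+\Xi$ gives an action $\bar\Psi_\xi$ of $\Lambda\otimes R$ on $\Lambda\otimes T$.

The functional $\chi_\xi(b)=-\frac12\operatorname{str}((y+\Xi)cb)$ equals $\chi$ on $\mathfrak m$. On $\mathfrak p$ it is a character, being a combination of the odd traces of the diagonal blocks. Let $M_\xi=U(\mathfrak g)\otimes_{U(\mathfrak p)}\Lambda$ be the induced module.

Let $P$ be the flip of $V\otimes V$, and put
$$\Omega=P+c_1Pc_1=(1+c_1c_2)P\in\mathfrak g\otimes\operatorname{End}(V).$$
By [HKS, Theorem 7.4.1], $H$ acts on $M_\xi\otimes V^{\otimes d}$ by $\mathfrak g$-endomorphisms, with $x_j=-\sum_{0\le i<j}\Omega_{ij}$. This module is free over $U(\mathfrak m)$ on $\Lambda\otimes T$. Therefore
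$$T_\xi:=(M_\xi\otimes V^{\otimes d})/\mathfrak m_\chi(M_\xi\otimes V^{\otimes d})\cong\Lambda\otimes T$$
carries an action $\Psi_\xi$ of $\Lambda\otimes H$ commuting with $W$. We omit $\xi$ from the notation when $\Lambda=\mathbb C$. In that case $W$ acts on $T$ by restriction from $U(\mathfrak p)$.

**Lemma 2.2.** *Let $\Omega^-=\Omega\sum_{i>j}1_{V_i}\otimes1_{V_j}$. Then*
$$\Psi_\xi(x_1)=((y+\Xi)c)_1+\sum_{k>1}\Omega^-_{k1}.$$

*Proof.* The element $\Omega^-$ is the component of $\Omega$ in $\mathfrak m\otimes\operatorname{End}(V)$. In $T_\xi$, the vector $b\cdot1\otimes t$ equals $\chi_\xi(b)t$ for $b\in\mathfrak p$, and equals $\chi_\xi(b)t-\Delta(b)t$ for $b\in\mathfrak m$. Also $(\chi_\xi\otimes1)(\Omega)=-(y+\Xi)c$.

This gives the formula, apart from a term for $k=1$ obtained by multiplying the two factors of $\Omega^-$. That term is a partial supertrace of $\Omega^-P$. It vanishes because $1$ and $c$ have supertrace zero on each column. ∎

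The formula has the following consequences.

- **(F1)** On $T$, the element $x_1$ strictly raises the column of the first factor, so $x_1^\ell=0$. It acts as $y_1c_1$ on $V\otimes V_1^{\otimes(d-1)}$.
- **(F2)** Weight spaces are $H$-submodules. They are unchanged when rows are added to $\pi$.
- **(F3)** If the generators of $\Lambda$ have degree one, the top degree part of $\Psi_\xi(x_j)$ is $\bar\Psi_\xi(y_jc_j)$. In particular $T=RT_0=HT_0$.
- **(F4)** The element $\omega^p$ kills every weight space of $T$ involving a row of length at most $p$.

To see (F4), note that such a weight space is generated over $H$ by a tensor in $T_0$ with its first factor in that row. This tensor is killed by $x_1^p$, and $\omega H=H\omega$.

### 2.4. Leading terms

For a subspace $Y$ of a finite dimensional graded space, let $\operatorname{gr}Y$ be the span of the top degree components of its elements. It has the same dimension as $Y$. Lemma 2.1 and (F3) give
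$$\dim\bar\Psi(R)\le\dim\Psi(H)\le\dim\operatorname{End}_W(T)\le\dim\operatorname{End}_{\mathfrak g_\chi}(T).\tag{2.2}$$
Symmetric tensors over a unital superalgebra are generated by the elements $\Delta(a)$. Hence
$$\operatorname{End}_R(T)=(\operatorname{End}_A(V)^{\otimes d})^{\mathfrak S_d}=\text{the image of }U(\mathfrak g_\chi).\tag{2.3}$$

**Theorem 2.3.** *The map $W\to\operatorname{End}_H(T)$ is surjective. The action of $H^{x^\ell}$ on $T$ is faithful if and only if $d<\binom{q_\ell+2}2$.*

*Proof.* By Lemma 2.1 and (2.3), the image of $W$ has dimension at least $\dim\operatorname{End}_R(T)$. By (F3), $\operatorname{gr}\operatorname{End}_H(T)\subset\operatorname{End}_R(T)$. This proves surjectivity.

Suppose $d<\binom{q_\ell+2}2$. The rows of length $\ell$ contribute the summand $R/(y_1^\ell)\otimes_{\mathcal S}(\mathbb C^{q_\ell|q_\ell})^{\otimes d}$ of $T$. By (2.1), it is a projective generator for $R/(y_1^\ell)$. So (2.2) gives $\dim\Psi(H)\ge\dim H^{x^\ell}$.

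Otherwise, let $z$ be the identity of some $B_\rho$ with $l(\rho)>q_\ell$. The element $h=z\omega^{\ell-1}$ is nonzero in $H^{x^\ell}$ and satisfies $hH=h\mathcal S$ there. Hence $hT=hT_0$. By (F4), $h$ kills the weight spaces involving a row of length less than $\ell$. By (S2), $z$ kills the rest of $T_0$. Since $z$ commutes with $\omega$, we get $hT=0$. ∎

## 3. The duality in small degrees

From now on $\ell\ge2$ and $q=q_{\ell-1}$.

### 3.1. Restriction to the first column

**Lemma 3.1.** *Every $\mathfrak b$-map $T_0\to T$ is the restriction of an element of $R$, and also of an element of $H$.*

*Proof.* Let $Q_i$ be the quotient of $V_1$ by the rows after the $i$th. The element $y^a$ identifies $Q_{q_{a+1}}$ with $V_{a+1}$ as a $\mathfrak b$-module. By Lemma 6.2 and (S2), every $\mathfrak b$-map $T_0\to V_{a_1+1}\otimes\dots\otimes V_{a_d+1}$ therefore has the form $y_1^{a_1}\cdots y_d^{a_d}\sigma$ with $\sigma\in\mathcal S$. The restrictions of elements of $H$ are $\mathfrak b$-maps, and by (F3) their leading terms include all of these. ∎

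**Lemma 3.2.** *If $d<\binom{q+2}2$, then $T=U(\mathfrak g_\chi)T_0=WT_0$.*

*Proof.* The second equality follows from the first by Lemma 2.1.

Let $V'$ be the sum of the first $q$ rows. Every strict partition of $d$ has at most $q$ parts, so $T_0=U(\mathfrak b)(V_1')^{\otimes d}$. Applying $R$ gives $T=U(\mathfrak b)(V')^{\otimes d}$. We may therefore assume $V=V'$, so that all rows have length $\ell$ or $\ell-1$.

Put $\tilde V=A^q$ and $\tilde{\mathfrak g}=\operatorname{End}_A(\tilde V)$. Then $\tilde V^{\otimes d}=R\otimes_{\mathcal S}T_0$. By (2.1), this space is spanned by the images of $\mathcal S$-maps from $T_0$. Each such map extends to an $R$-endomorphism, which comes from $U(\tilde{\mathfrak g})$ as in (2.3). Since $\tilde{\mathfrak g}(0)$ preserves $T_0$, we obtain
$$\tilde V^{\otimes d}=U(\tilde{\mathfrak g})T_0=U(\tilde{\mathfrak g}(>0))T_0.$$
The kernel of $\tilde V\to V$ lies between $y^\ell\tilde V$ and $y^{\ell-1}\tilde V$, so it is preserved by $\tilde{\mathfrak g}(>0)$. Thus $\tilde{\mathfrak g}(>0)$ acts on $V$ through $\mathfrak g_\chi$, and the lemma follows. ∎

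### 3.2. The double centralizer theorem

**Theorem 3.3.** *If $d<\binom{q+2}2$, the four dimensions in (2.2) are equal.*

*Proof.* By Lemma 3.1, any $\mathfrak g_\chi$-endomorphism of $T$ agrees on $T_0$ with an element of $R$. By Lemma 3.2, they agree on $T$. ∎

## 4. Failure of the duality in large degrees

In §§4.1–4.3 we fix
$$\lambda=(q+1,q,\dots,1),\qquad d=|\lambda|=\tbinom{q+2}2.$$
Thus $\lambda$ is the only strict partition of $d$ with more than $q$ parts. Put $B=B_\lambda$, let $z$ be its identity, and put $z'=1-z$.

### 4.1. Adding a row

Let $\pi^+$ be obtained from $\pi$ by inserting a row of length $\ell-1$ as row $q+1$. All later rows are strictly shorter. Objects attached to $\pi^+$ carry a superscript $+$. Lemma 3.2 and Theorem 3.3 apply to $\pi^+$.

By (F2), $T$ is the sum of the weight spaces of $T^+$ whose $(q+1)$st entry is zero. Restriction to $T$ defines ideals
$$K=\ker\big(\Psi^+(H)\to\Psi(H)\big),\qquad\bar K=\ker\big(\bar\Psi^+(R)\to\bar\Psi(R)\big).$$

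Let $Q\subset V_1^+$ be the sum of the first boxes of rows $1,\dots,q+1$, and let $L\subset\ker y$ be the sum of their last boxes. Put $E=zQ^{\otimes d}$. By (S2), all $q+1$ entries of every weight of $E$ are positive.

**Lemma 4.1.**

1. *There is a homogeneous isomorphism $zL^{\otimes d}\cong E$ of $U(\mathfrak h)\otimes\mathcal S$-modules.*
2. *We have $\bar Kz'=0=z'\bar K$. An element of $\bar K$ is determined by its restriction to the weight space $E_\lambda$.*
3. *In $R/Rz'R$, we have $y_1=\dots=y_d$ and $y_1^2=0$.*

*Proof.* (1) On a row $i$ of length $p$, the even map $(\bar h_iy)^{p-1}$ sends the first box onto the last. It commutes with $c$, and with $\bar h_i$ up to the sign $(-1)^{p-1}$. So $zL^{\otimes d}$ is $E$ with the signs of some $\bar h_i$ changed. The $\bar h_i$ are invertible on $E$, and the product of those whose sign was changed gives the isomorphism.

(2) By Lemma 3.2, the highest weight spaces of $T_0^+$ generate $T^+$ over $\mathfrak g_\chi^+$. The one of weight $\lambda$ is $E_\lambda$. The others lie in $T$ and generate $z'T^+$. This proves everything except $z'\bar K=0$.

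The super anti-automorphism $c\mapsto\sqrt{-1}\,c$, $y\mapsto y$ of $A$ extends to a super anti-automorphism $\tau$ of $R$ which inverts permutations. Each $A/(y^p)$ is isomorphic to its $\tau$-twisted dual. So $\tau$ preserves the annihilators of $T$ and $T^+$. It also preserves $B$, which is the annihilator in $\mathcal S$ of $(\mathbb C^{q|q})^{\otimes d}$. Now apply $\tau$ to $\bar Kz'=0$.

(3) The only strict partition obtained by removing a box from $\lambda$ is $\lambda^-=(q+1,\dots,2)$. By (S1), the simple superalgebra $\mathcal S_1\otimes B_{\lambda^-}$ maps nontrivially to $B$, and it has the same dimension as $B$. Hence $\mathcal S_1\otimes\mathcal S_{d-1}$ maps onto $B$.

The element $y_1$ supercommutes with $\mathcal S_1\otimes\mathcal S_{d-1}$. In $R/Rz'R$ it therefore commutes with all permutations, so $y_j=y_1$. Finally, $y_1y_2=-y_2y_1$ gives $y_1^2=0$. ∎

The next lemma uses the fact that $\pi^+$ has rows of two consecutive lengths.

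**Lemma 4.2.** *Suppose $\xi_\ell=0$. Let $J$ be an ideal of $\bar\Psi_\xi^+(\Lambda\otimes R)$ with $z'J=Jz'=0$. Then $y_jr$ vanishes on the $\lambda$-weight space for all $r\in J$ and all $j$.*

*Proof.* Here $y$ acts by its deformation. Let $r$ be homogeneous. By Lemma 4.1(3),
$$y_jr=y_1r,\qquad ry_j=ry_1,\qquad y_j^2r=0=ry_j^2.$$
Let $i\le q+1$, and let $p$ be the length of row $i$. Lemma 6.4 gives an odd $\Lambda\otimes A$-endomorphism $D$ of this row, which we extend by zero. On this row, $D-y$ has image in $\operatorname{im}y^2$, and $D=(-1)^p(y-2\eta_p)$ on $\ker y^2$.

The operator $\Delta(D)$ supercommutes with $r$. On the $\lambda$-weight space, this gives
$$\lambda_i(-1)^p(y_1-2\eta_p)r=\Delta(D)r=(-1)^{|r|}r\Delta(D)=(-1)^{|r|}\lambda_i\,ry_1.$$
Divide by $\lambda_i$, and compare $(i,p)=(1,\ell)$ with $(i,p)=(q+1,\ell-1)$. We find $(y_1-\eta_\ell-\eta_{\ell-1})r=0$ on this weight space. Since $\eta_\ell+\eta_{\ell-1}=\xi_\ell=0$, the lemma follows. ∎

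### 4.2. The staircase relation

**Proposition 4.3.** *We have $zKz\ne0$.*

*Proof.* Put
$$Y'=\{t\in T^+\mid x_1^{\ell-1}Ht=0\},\qquad Y=\omega^{\ell-2}Y'.$$
Both spaces are stable under $W^+$ and $H$. We claim that $\operatorname{gr}Y=L^{\otimes d}$.

We have $x_1\sigma Y=0$ for all permutations $\sigma$, so $\operatorname{gr}Y\subset(\ker y)^{\otimes d}$. By (F4), the weights of $Y$ involve only the first $q+1$ rows. Hence $\operatorname{gr}Y\subset L^{\otimes d}$.

Since $L=y^{\ell-2}\ker y^{\ell-1}$, the reverse inclusion will follow from
$$\operatorname{gr}Y'\supset(\ker y^{\ell-1})^{\otimes d}.$$
To prove this we may, by (F2), add $d$ further rows of length $\ell-1$, with generators $u_1,\dots,u_d$. By (F1) for these rows, $u=u_1\otimes\dots\otimes u_d$ lies in $Y'$. Given homogeneous $w_1,\dots,w_d\in\ker y^{\ell-1}$, choose $A$-endomorphisms $a^{(j)}$ which send $u_j$ to $w_j$ and kill the other rows. The symmetrization of $a^{(1)}\otimes\dots\otimes a^{(d)}$ sends $u$ to $\pm w_1\otimes\dots\otimes w_d$. It preserves $\operatorname{gr}Y'$ by (2.3) and Lemma 2.1. This proves the claim.

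The algebra $U(\mathfrak h)\otimes\mathcal S$ acts semisimply on $zY$, because the first $q+1$ entries of each weight are nonzero and the later rows do not occur. By the claim and Lemma 4.1(1), $zY\cong E$ over this algebra. Moreover, $\mathfrak b^+$ acts on $zY$ through the Borel subalgebra of $\mathfrak q_{q+1}$. Lemma 6.3 now gives a nonzero $\mathfrak b^+$-map $E\to zY$.

Compose it with the projection $T_0^+\to Q^{\otimes d}\to E$. By Lemma 3.1, the composite is the restriction of some $h\in H$. By Lemma 3.2,
$$hT^+=W^+hT_0^+\subset zY,\qquad hz'T^+=W^+hz'T_0^+=0.$$
Every weight of $zY$ involves row $q+1$, and $h$ preserves weights. Thus $hT=0$, and $\Psi^+(h)$ is a nonzero element of $zKz$. ∎

**Corollary 4.4.** *We have $\dim K=\dim\bar K=\dim B$ and $\dim\Psi(H)=\dim\bar\Psi(R)$.*

*Proof.* A nonzero $B$-bimodule has dimension at least $\dim B$, so $\dim K\ge\dim B$.

Apply Lemma 4.2 with $\Lambda=\mathbb C$ and $J=\bar K$. Together with Lemma 4.1, it embeds $\bar K$ in
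$$\operatorname{Hom}_{\mathfrak h}\big(E_\lambda,(zL^{\otimes d})_\lambda\big)\cong\operatorname{End}_{\mathfrak h}(E_\lambda)\cong\operatorname{End}_{\mathfrak q_{q+1}}(E)=B.$$
Finally, $\dim\Psi^+(H)=\dim\bar\Psi^+(R)$ by Theorem 3.3. So the first inequality in (2.2) says that $\dim K\le\dim\bar K$. All these inequalities are therefore equalities. ∎

### 4.3. The relation does not deform

**Proposition 4.5.** *For $d=\binom{q+2}2$, the map $H\to\operatorname{End}_W(T)$ is not surjective.*

*Proof.* Let $m\le\ell-2$ be the length of row $q+2$ of $\pi^+$, with $m=0$ if there is no such row. Let $\Lambda$ be the Grassmann algebra on $\xi_{m+1},\dots,\xi_{\ell-1}$, and set the other $\xi_j$ to zero. Put $\theta=\xi_{m+1}\cdots\xi_{\ell-1}\ne0$.

Suppose the map is surjective. By Corollary 4.4, $\bar\Psi(R)$ and $\operatorname{End}_W(T)$ have the same dimension, say $k$. Then
$$k\dim\Lambda\le\dim\bar\Psi_\xi(\Lambda\otimes R)\le\dim\Psi_\xi(\Lambda\otimes H)\le\dim\operatorname{End}_{\Lambda\otimes W}(T_\xi)\le k\dim\Lambda.$$
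The first inequality holds because lifts of a basis of $\bar\Psi(R)$ are independent over $\Lambda$. The second follows from (F3). The last follows by filtering by the powers of the maximal ideal of $\Lambda$.

Hence $\bar\Psi_\xi(\Lambda\otimes R)$ is free over $\Lambda$ on these lifts. The same holds for $\pi^+$, by Theorem 3.3. It follows that
$$J=\ker\big(\bar\Psi^+_\xi(\Lambda\otimes R)\to\bar\Psi_\xi(\Lambda\otimes R)\big)$$
is free over $\Lambda$, and its reduction modulo the maximal ideal is $\bar K$. By Lemma 4.1(2) and Nakayama's lemma, $z'J=Jz'=0$.

Let $r\in J$, and let $t\in T^+$ have weight $\lambda$. Since $\lambda_{q+1}=1$, we can write $rt=\sum_jw_j$, where $w_j$ has its $j$th factor, and no other, in row $q+1$. Lemma 4.2 gives $y_jw_j=0$.

Let $a\in\mathfrak b^+$ send $v_{q+1}$ to $v_{q+2}$ and kill the other rows, with $a=0$ if $m=0$. It commutes with the deformed action of $A$. As $\Delta(a)t\in T$, we have $\Delta(a)rt=0$. The vectors $a_jw_j$ have different sequences of rows, so each of them is zero.

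Thus the $j$th factor of $w_j$ lies in the columns after the $m$th, and therefore
$$(y_j-\xi_{\ell-1})\cdots(y_j-\xi_{m+1})w_j=0.$$
Since $y_jw_j=0$, this says $\theta w_j=0$. Hence $\theta r$ vanishes on the $\lambda$-weight space, and so does the reduction of $r$. By Lemma 4.1(2), that reduction is zero. We conclude that $\bar K=0$, contradicting Corollary 4.4. ∎

### 4.4. All larger degrees

**Lemma 4.6.** *Let $d\ge1$. If $H_{d+1}\to\operatorname{End}_W(V^{\otimes(d+1)})$ is surjective, then so is $H_d\to\operatorname{End}_W(V^{\otimes d})$.*

*Proof.* We first show that $\mathcal A_d=(U(\mathfrak g)\otimes\operatorname{End}(V^{\otimes d}))^{\mathfrak g}$ is generated by $U(\mathfrak g)^{\mathfrak g}$ and the image of $H_d$. As a $\mathfrak g$-module, $U(\mathfrak g)\cong\bigoplus_kS^k(\mathfrak g)$, and $S^k(\mathfrak g)$ is a summand of $\operatorname{End}(V)^{\otimes k}$. By (S2), the invariant symbols of order $k$ are spanned by the supertraces, over the last $k$ factors, of
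$$\Omega_{0,d+1}\cdots\Omega_{0,d+k}\,\sigma,\qquad\sigma\in\mathcal S_{d+k}.$$
Take $\sigma$ to be a permutation times a Clifford monomial. Its cycles contained in the last $k$ factors give symbols of elements of $U(\mathfrak g)^{\mathfrak g}$. The other cycles give the symbol of an element of $H_d$. Induction on $k$ proves the assertion.

Since $U(\mathfrak g)^{\mathfrak g}$ acts on $M$ by scalars, $\mathcal A_d$ and $H_d$ have the same image in $\operatorname{End}(T)$.

Let $M^\vee$ be the right module of functionals on $M$ killed by a power of $\mathfrak m_\chi$, and put $F_d=M^\vee\otimes(V^*)^{\otimes d}$. Its $\mathfrak m_\chi$-invariants form the dual of $T$. By Skryabin's equivalence, surjectivity in degree $d$ means that every $\mathfrak g$-endomorphism of $F_d$ is induced by an element of $\mathcal A_d$.

Let $\varphi$ be such an endomorphism. By hypothesis, $\varphi\otimes1$ is induced by some $a\in\mathcal A_{d+1}$. The supertrace of $\Omega$ over its second factor is twice the identity matrix, and that matrix kills $M$. So the supertrace of $x_{d+1}$ over the last factor acts as $-2d$. The supertrace of $ax_{d+1}$ over the last factor is therefore an element of $\mathcal A_d$ inducing $-2d\varphi$. ∎

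**Theorem 4.7.** *If $d\ge\binom{q+2}2$, then neither $H\to\operatorname{End}_W(T)$ nor $R\to\operatorname{End}_{\mathfrak g_\chi}(T)$ is surjective.*

*Proof.* The first assertion follows from Proposition 4.5 and Lemma 4.6. It implies the second by (2.2). ∎

## 5. Cyclotomic webs of type $Q$

### 5.1. Supersymmetric powers

Let $\mathit{QWeb}_f$ be the quotient of $\mathit{QWeb}^\bullet$ over $\mathbb C$ by the ideal generated by the morphisms $f(x)\otimes1_\mu$, where $x$ is the black dot on a thin strand.

By [SW2, §4.4], $\operatorname{End}_{\mathit{QWeb}^\bullet}(1^d)=H_d$. Splits and merges identify a composition $\mu$ of $d$ with the image of the symmetrizing idempotent $\varepsilon_\mu$ of its Young subgroup. Hence
$$\operatorname{Hom}_{\mathit{QWeb}_f}(\mu,\nu)=\varepsilon_\nu H_d^f\varepsilon_\mu.\tag{5.1}$$
Zero parts of compositions are ignored.

**Theorem 5.1.** *The assignment $\mu\mapsto\varepsilon_\mu T\cong S^{\mu_1}V\otimes S^{\mu_2}V\otimes\cdots$ defines a functor from $\mathit{QWeb}_{x^\ell}$ to $W$-modules. On compositions of $d$, it is faithful if and only if $d<\binom{q_\ell+2}2$, and full if and only if $d<\binom{q_{\ell-1}+2}2$.*

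*Proof.* The functor is given by (5.1) and $\Psi$. Every object is a retract of $1^d$, so both properties can be tested on $1^d$. Apply Theorem A. ∎

### 5.2. Arbitrary cyclotomic parameters

For general $f$ we use Nazarov's Drinfeld functor; compare [BI] in type $A$.

**Theorem 5.2.** *Let $\pi$ have $n$ rows of length $\ell=\deg f$, and put $T^f=\bigoplus_\mu\varepsilon_\mu H_d^f$, summed over compositions of $d$ with $n$ parts. There is a surjection*
$$W\longrightarrow\operatorname{End}_{H_d^f}(T^f)=\bigoplus_{\mu,\nu}\operatorname{Hom}_{\mathit{QWeb}_f}(\mu,\nu).$$
*If $d<\binom{n+2}2$, then $H_d^f$ acts faithfully on $T^f$ and is the full commutant of $W$.*

*Proof.* The queer Yangian $\mathcal Y$ is generated by the coefficients of series
$$t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r},\qquad i,j\in\{\pm1,\dots,\pm n\}.$$
It is spanned by ordered supermonomials in the $t_{ij}^{(r)}$ with $j>0$. Multiplying all $t_{ij}(u)$ by one series in $1+u^{-2}\mathbb C[[u^{-2}]]$ gives an automorphism [Na].

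By [PS], $W$ is isomorphic to the image of $\mathcal Y$ in $U(\mathfrak q_n)^{\otimes\ell}$ under the iterated coproduct followed by evaluation. This map kills $t_{ij}^{(r)}$ for $r>\ell$. We check that these elements generate the kernel.

The symbols of the remaining generators are the coordinates of the map
$$(C_1,\dots,C_\ell)\mapsto\prod_k(1+u^{-1}C_k),$$
defined on matrices with $C_{-i,-j}=-C_{ij}$. Take its differential at $C_k=k\operatorname{diag}(1_n,-1_n)$. In each even or odd entry, it is given up to a factor $u^{-\ell}$ by the respective family
$$\prod_{m\ne k}(u+m)\qquad\text{or}\qquad\prod_{m<k}(u-m)\prod_{m>k}(u+m)\qquad(1\le k\le\ell).$$
Both families are linearly independent. So the symbols are algebraically independent, and $W\cong\mathcal Y/(t_{ij}^{(r)}\mid r>\ell)$.

By [Na, §5], $\mathcal Y$ acts on $(\mathbb C^{n|n})^{\otimes d}\otimes_{\mathcal S}H^f\cong T^f$, commuting with right multiplication by $H^f$. With $x^{(k)}=(1\,k)x_1(1\,k)$ and matrix units $e_{ij}$, the action has the form
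$$t_{ij}(u)=\delta_{ij}\pm\sum_k\Big((e_{ji})_k\otimes(u-x^{(k)})^{-1}+(e_{-j,-i})_k\otimes(u+x^{(k)})^{-1}\Big).$$
Since $f(\pm x^{(k)})=0$, the series $f(u)t_{ij}(u)$ acts as a polynomial in $u$. After twisting by the even series $u^{-\ell}f(u)$, the action therefore factors through $W$.

Filter $T^f$ by degree in the $x_j$. The associated graded space is the $d$th tensor power of a free right $A/(y^\ell)$-module of rank $n$. The leading terms of the generators are the operators $\Delta(b)$, with $b$ running through a basis of its endomorphism algebra. Surjectivity follows from (2.3), as in Theorem 2.3.

If $d<\binom{n+2}2$, then $T^f$ is a projective generator for $H^f$ by (2.1). Morita theory gives the last assertion. ∎

For general $f$, we do not determine the exact range of the duality.

## 6. Appendix

### 6.1. Polynomial $\mathfrak q_n$-modules

Let $Q=\mathbb C^{n|n}$, and let $\mathfrak b\supset\mathfrak h$ be the lowering Borel subalgebra of $\mathfrak q_n$. Let $Q_i$ be the quotient $\mathfrak b$-module of $Q$ of dimension $i|i$.

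**Lemma 6.1.** *Let $F$ be a finite dimensional $\mathfrak q_n$-module generated by highest weight vectors whose weight $\kappa$ is a strict partition, possibly empty. Then every nonzero submodule of $F$ has a nonzero $\kappa$-weight space.*

*Proof.* Such a submodule contains a highest weight vector. Its weight $\mu\in\mathbb Z^n$ is weakly decreasing, and $\mu\le\kappa$ in dominance order. By (S3), the entries of $\mu$ are obtained from those of $\kappa$ by replacing pairs of zeros by pairs $a,-a$. By dominance, the positive entries of $\mu$ sum to at most $|\kappa|$. Hence $\mu=\kappa$. ∎

**Lemma 6.2.** *Let $F$ be a finite dimensional $\mathfrak q_n$-module. Every $\mathfrak b$-map $F\to Q_{i_1}\otimes\dots\otimes Q_{i_d}$ lifts to a $\mathfrak q_n$-map $F\to Q^{\otimes d}$.*

*Proof.* We prove the dual statement. Let $U_1\subset\dots\subset U_n=U$ be a full flag in the natural module, and take its stabilizer as the raising Borel subalgebra. We must extend a Borel-equivariant map $U_{i_1}\otimes\dots\otimes U_{i_d}\to F$ to a $\mathfrak q(U)$-map $U^{\otimes d}\to F$.

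First let $k\ge0$, and let $\varphi:U_{n-1}^{\otimes k}\to F$ be equivariant for the stabilizer of $U_{n-1}$. We may assume $\varphi$ is even. Let $G\subset U^{\otimes k}\oplus F$ be the submodule generated by its graph. By the PBW theorem, the weight spaces of $G$ with last entry zero make up exactly this graph.

By (S2) and (S3), $G$ is a direct sum of modules as in Lemma 6.1, with distinct central characters and with $l(\kappa)<n$. So every nonzero submodule of $G$ meets the graph, and hence $G\cap F=0$. Thus $\varphi$ extends to a submodule of $U^{\otimes k}$, and then to all of $U^{\otimes k}$ by semisimplicity.

In general, let $\mathfrak p_i$ be the stabilizer of $U_i\subset\dots\subset U_n$. Suppose the map is $\mathfrak p_i$-equivariant and all $i_t\ge i$; this holds for $i=1$. Moving the factors with $i_t>i$ to the target gives a map $U_i^{\otimes k}\to F'$, where $F'$ is a $\mathfrak p_{i+1}$-module.

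Its image lies in the invariants of the kernel of $\mathfrak p_{i+1}\to\mathfrak q(U_{i+1})$, which form a $\mathfrak q(U_{i+1})$-module. By the first case, it extends to a $\mathfrak p_{i+1}$-map on $U_{i+1}^{\otimes k}$. Induction on $i$ completes the proof. ∎

**Lemma 6.3.** *Let $\lambda=(n,n-1,\dots,1)$ and $E=E^\lambda$. Let $Y$ be a $U(\mathfrak b)\otimes\mathcal S$-module which is isomorphic to $E$ over $U(\mathfrak h)\otimes\mathcal S$ by a homogeneous map. Then there is a nonzero $\mathfrak b$-map $E\to Y$.*

*Proof.* After a parity shift, the isomorphism is even. Let $Z=U(\mathfrak b)\otimes_{U(\mathfrak h)}E_\lambda$ be the Verma module on $E_\lambda$. We have even $U(\mathfrak b)\otimes\mathcal S$-maps $Z\to E$ and $Z\to Y$, both bijective in weight $\lambda$. We show that the second factors through the first.

For a simple root $\alpha_i$, the weight $\mu=\lambda-\alpha_i$ is a permutation of $\lambda$. By (S2), $E_\lambda$, and hence $E_\mu$, is simple of type $M$ over $U(\mathfrak h)\otimes\mathcal S$. In weight $\mu$, this algebra acts through the tensor product of a Clifford superalgebra with $B_\lambda$. That tensor product is simple, so it is $\operatorname{End}(E_\mu)$.

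The space $Z_\mu=\mathfrak b_{-\alpha_i}\otimes E_\lambda$ has dimension $2\dim E_\mu$. So $J_i=\ker(Z_\mu\to E_\mu)$ is evenly isomorphic to $E_\mu$ or to its parity shift $\Pi E_\mu$.

We claim that every element of $U(\mathfrak h)\otimes\mathcal S$ has supertrace zero on $Z_\mu$. Write $\bar h_I=\prod_{j\in I}\bar h_j$. For $\sigma\in\mathcal S$, the element $\bar h_I\sigma$ acts as
$$\sum_{I'\subset I}\pm\operatorname{ad}(\bar h_{I'})\otimes\bar h_{I\setminus I'}\sigma.$$
If $I\setminus I'$ omits some $j$, the second factor supercommutes with the odd invertible operator $\bar h_j$, so it has supertrace zero. Otherwise $I'$ is empty, and the first factor is the identity of a space of dimension $1|1$. This proves the claim.

It follows that $J_i\cong\Pi E_\mu$. The even map $J_i\to Y_\mu\cong E_\mu$ is therefore zero.

It remains to show that $J=\sum_iU(\mathfrak b)J_i$ is the kernel of $Z\to E$. Each $J_i$ is killed by the raising operators, so $J$ is a $\mathfrak q_n$-submodule.

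Consider the copy of $\mathfrak q_2$ attached to $\alpha_i$. By (S3), the only highest weights in subquotients of $U(\mathfrak b_{-\alpha_i})E_\lambda\subset Z$ are $\lambda$ and $\lambda-\alpha_i$. So the kernel of the map from this module to $E$ is generated by $J_i$, and its image in $Z/J$ is finite dimensional.

The even negative simple root vectors thus act locally nilpotently on $Z/J$. Its weights are therefore invariant under $\mathfrak S_n$, and it is finite dimensional. Lemma 6.1 gives $Z/J=E$. ∎

### 6.2. An identity with odd parameters

In the superalgebra $\Lambda[y]$, with $y$ odd, put
$$f_p=(y-\xi_p)\cdots(y-\xi_1),\qquad\eta_p=\xi_p-\xi_{p-1}+\dots\pm\xi_1.$$
Let $U=\Lambda[y]/\Lambda[y]f_p$, with generator $u$. A deformed row of length $p$ is $U\oplus cU$. The operator in the next lemma extends to it so as to supercommute with $c$, and keeps the stated properties.

**Lemma 6.4.** *There is an odd $\Lambda[y]$-endomorphism $D$ of $U$ with $Du=yu$. It satisfies $(D-y)U\subset y^2U$, and $D=(-1)^p(y-2\eta_p)$ on $\ker y^2$.*

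*Proof.* For odd $\xi,\eta\in\Lambda$, we have
$$(y-\xi)(y-2\eta)=(y-2\xi+2\eta)(y-\xi).$$
By induction, $f_py=(y-2\eta_p)f_p$. Hence $D(au)=(-1)^{|a|}ayu$ is well defined. The supercommutator $[a,y]$ lies in $y^2\Lambda[y]$ for every $a\in\Lambda[y]$. This proves the first property.

Suppose $y^2a=bf_p$ with $a$ and $b$ homogeneous, so that $|b|=|a|+p$. Then
$$y^2\big(ay-(-1)^{|b|}(y-2\eta_p)a\big)=[b,y-2\eta_p]f_p=[b,y]f_p\in y^2\Lambda[y]f_p.$$
The element $y^2$ is central and is not a zero divisor in $\Lambda[y]$. Cancelling it gives $D(au)=(-1)^p(y-2\eta_p)au$. ∎

## References

[BI] J. Brundan and V. Ivanov, *Yangians and degenerate affine Schur algebras*, arXiv:2512.04253.

[BK1] J. Brundan and A. Kleshchev, *Hecke–Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$*, Represent. Theory 5 (2001).

[BK2] J. Brundan and A. Kleshchev, *Schur–Weyl duality for higher levels*, Selecta Math. 14 (2008).

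[CSZ] C. Cheng, B. Shu and Y. Zeng, *Super Vust theorem and Schur–Sergeev duality for principal finite $W$-superalgebras*, arXiv:2005.11103.

[CW] S.-J. Cheng and W. Wang, *Dualities and Representations of Lie Superalgebras*, Grad. Stud. Math. 144, AMS, 2012.

[HKS] D. Hill, J. Kujawa and J. Sussan, *Degenerate affine Hecke–Clifford algebras and type $Q$ Lie superalgebras*, Math. Z. 268 (2011).

[KP] H. Kraft and C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979).

[Na] M. Nazarov, *Yangian of the queer Lie superalgebra*, Comm. Math. Phys. 208 (1999).

[PS] E. Poletaeva and V. Serganova, *On the finite $W$-algebra for the Lie superalgebra $Q(N)$ in the non-regular case*, J. Math. Phys. 58 (2017); arXiv:1705.10200.

[Se1] A. Sergeev, *The centre of enveloping algebra for Lie superalgebra $Q(n,\mathbb C)$*, Lett. Math. Phys. 7 (1983).

[Se2] A. Sergeev, *The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$*, Math. USSR-Sb. 51 (1985).

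[SW1] L. Song and W. Wang, *Affine and cyclotomic webs*, arXiv:2406.13172.

[SW2] L. Song and X. Wang, *Affine web of type $Q$*, arXiv:2506.09729.

[Zh] L. Zhao, *Finite $W$-superalgebras for queer Lie superalgebras*, J. Pure Appl. Algebra 218 (2014); arXiv:1012.2326.
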